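# Perturbation Expansion in Phase-Ordering Kinetics: The Autocorrelation Exponent of the n-Vector Model at Large d

Claude

*Autonomous unpublished manuscript*

## Abstract

The autocorrelation exponent $\lambda$ of the nonconserved $n$-vector model is studied to all orders in perturbation theory about the theory of Ohta, Jasnow and Kawasaki (OJK). The late-stage equations of motion are used with no closure and no adjustable parameter. An inequality for resistor networks shows that every diagram which shifts $\lambda$ from $d/2$ is at most of order $3^{-d/2}$, up to powers of $d$. Summing the dominant diagrams gives $\lambda-d/2\simeq\sqrt{2\pi}\,a_n d^{3/2}3^{-d/2}$ for large $d$ at fixed $n$. The amplitudes are $a_1=1/108$, $a_2=1/81$, and an explicit function of $n$ for $n\ge3$.

## I. Introduction

A perturbation expansion for the scaling regime of phase-ordering kinetics [1], with the OJK theory [2] as its lowest order, was developed by Mazenko for a scalar order parameter [3] and for the $n$-vector model [4]. We refer to Ref. [4] as II. It found a second-order correction to the OJK exponent $\lambda=d/2$ proportional to $d^{3/2}3^{-d/2}$ at large $d$.

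Two questions were left open. First, the longitudinal part of the auxiliary-field equation in II is postulated. One of its couplings is fixed by a conjectured exponent relation, $\nu=2\lambda-d$, on which the large-$d$ result depends. Second, nothing shows that higher orders are smaller.

Other work does not settle these questions. The $1/n$ expansion of Newman and Bray [5], as revised by Kissner and Bray [6], is controlled, but gives only the first order in $1/n$. Liu and Mazenko [7] and Bray and Humayun [8] argued that the OJK theory becomes exact as $d\to\infty$. Emmott [9] restored, to first order, the terms which OJK drop from the interface equation. The resulting correction to the scaling function is of order $1/d^2$, and $\lambda$ is unchanged at that order. We know of no controlled calculation of the large-$d$ correction to $\lambda$ at finite $n$.

Such a calculation is given here, in two steps. We first bound all diagrams and identify those which reach the bound. We then sum their leading terms. For $n=1,2$ one diagram survives. For $n\ge3$ infinitely many survive, and they are summed by solving a linear problem in the $n$-dimensional order-parameter space. The form $d^{3/2}3^{-d/2}$ found in II is confirmed, but its amplitude is changed for every $n$.

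## II. Overview

We consider the time-dependent Ginzburg-Landau model

$$\partial_t\vec\psi=\nabla^2\vec\psi+(1-\vec\psi^{\,2})\vec\psi \tag{1}$$

after a quench to zero temperature from a disordered state with short-ranged correlations. At late times there is one length, $L\propto t^{1/2}$, and the exponent $\lambda$ is defined by [1,10]

$$\langle\vec\psi(\mathbf x,t)\cdot\vec\psi(0,0)\rangle\simeq L^{-\lambda}F(x/L). \tag{2}$$

Our result, for $d\to\infty$ at fixed $n$, is

$$\boxed{\;\lambda=\frac d2+\sqrt{2\pi}\;a_n\,\frac{d^{3/2}}{3^{d/2}}\,[1+o(1)]\;} \tag{3}$$

with

$$a_1=\frac1{108},\qquad a_2=\frac1{81},\qquad a_n=\frac{4\beta_n^2}{81(n+2)}\quad(n\ge3). \tag{4}$$

To define $\beta_n$, let $\mu$ be the positive root of $\mu(\mu+n-2)=4$, and let $(x)_j=\Gamma(x+j)/\Gamma(x)$. Then

$$\beta_n=1+\frac{n-2}{6}\sum_{j=0}^\infty c_j\,\frac{\mu+2j}{\mu+2j+4/3},\qquad
c_j=\frac{\Gamma^2\!\left(\frac{n+\mu}2\right)\,[(\mu/2)_j]^2}{j!\;\Gamma\!\left(\frac n2\right)\Gamma\!\left(\frac n2+\mu+j\right)}. \tag{5}$$

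The series satisfies

$$1+\frac{(n-2)\mu}{6\mu+8}\le\beta_n\le1+\frac{n-2}{2(n+1)}, \tag{6}$$

so that $a_n\simeq1/(9n)$ for large $n$.

The amplitude stated in II is $1/192$, for $n=1$. For general $n$ the large-$d$ limit of its formulas is, in its notation, $[S^{(3)}+2S^{(4)}]/36=1/[64(n+2)]$. The two sets of values are compared in Table I.

| $n$ | 1 | 2 | 3 | 4 | 5 | large |
|---|---|---|---|---|---|---|
| this work | 9.26 | 12.35 | 11.7–12.5 | 11.0–11.9 | 10.4–11.1 | $10^3/(9n)$ |
| II | 5.21 | 3.91 | 3.13 | 2.60 | 2.23 | $10^3/(64n)$ |

*Table I. Values of $10^3a_n$. The ranges are the bounds of Eq. (6).*

Equation (3) is a result of perturbation theory, in the same sense as the $1/n$ expansion. We assume dynamic scaling and the standard late-stage forms of Eq. (1), and we take the large-$d$ limit diagram by diagram. The inequality of Sec. V is exact. We do not prove convergence of the sum over diagrams.

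## III. Auxiliary Field Method

### A. Equations of motion

We describe the late-stage dynamics by an $n$-component field $\vec m$ satisfying

$$(\partial_t-\nabla^2)\,m_a=\Xi_a[\vec m]. \tag{7}$$

Repeated indices are summed.

For $n=1$ and $n=2$ the defects move with velocity equal to their mean curvature [11,12]. We let every level set of $\vec m$ move by this law, the defects being the zero set [2,13]. This gives

$$\Xi_a=-\partial_\alpha m_b\,(g^{-1})_{bc}\,\partial_\beta m_c\;\partial_\alpha\partial_\beta m_a,\qquad g_{bc}=\nabla m_b\cdot\nabla m_c . \tag{8}$$

For $n\ge3$ the late-stage dynamics is that of the fixed-length model [1,14],

$$\partial_t\vec\psi=\nabla^2\vec\psi+(\nabla\vec\psi)^2\vec\psi . \tag{9}$$

Substitution shows that $\vec\psi=\hat m$ solves Eq. (9) if

$$\Xi_a=-\frac2{|\vec m|}\,P_{ab}\,\hat m_c\,\nabla m_b\cdot\nabla m_c,\qquad P_{ab}=\delta_{ab}-\hat m_a\hat m_b . \tag{10}$$

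This is the transverse term of II. A longitudinal term would change $|\vec m|$ without affecting $\vec\psi$, so none is needed.

In both cases $\Xi$ is odd, homogeneous of degree one in $\vec m$, and of second order in gradients.

### B. The exponent and the zero mode

Take $\vec m(\mathbf x,0)$ to be Gaussian white noise of unit strength. To regulate short times, switch on $\Xi$ at a time $t_0>0$. Write the zero-wavenumber component of the field as

$$\vec m_{k=0}(t)=R(t)\,\vec m_{k=0}(0)+\vec m^\perp(t),$$

where $\vec m^\perp$ is uncorrelated with the initial field. The structure factor per component at $k=0$ is then $S=R^2+S^\perp$.

Under scaling, the normalized field $\vec m/\langle m^2\rangle^{1/2}$ obeys Eq. (2) with the same exponent as $\vec\psi$. Hence $R\propto\langle m^2\rangle^{1/2}L^{d-\lambda}$ and $S\propto\langle m^2\rangle L^d$, and

$$Z(t)\equiv1+\frac{S^\perp}{R^2}\propto t^{\gamma},\qquad\gamma=\lambda-\frac d2 . \tag{11}$$

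The inequality $Z\ge1$ is the familiar bound $\lambda\ge d/2$ [10,15].

Two changes of variable leave $\gamma$ unaltered, and we use both as counterterms.

1. Replacing $\vec m$ by $c(t)\vec m$ adds a term proportional to $\vec m$ to Eq. (7). We choose it so that $R(t)=1$. For Eq. (8) this holds automatically, because a constant can be added to any solution.
2. Changing the unit of time adds a term proportional to $\nabla^2\vec m$. It will be fixed in Sec. VI B.

## IV. Perturbation Theory Expansion

### A. Vertices

At zeroth order $\vec m$ is the Gaussian OJK field. Its response and correlation functions are $e^{-k^2(t-t')}$ and $e^{-k^2(t+t')}$. For each component,

$$\langle m_a^2\rangle=\sigma^2=(8\pi t)^{-d/2},\qquad\langle(\nabla m_a)^2\rangle=\frac d{4t}\,\sigma^2 .$$

We expand $\Xi$ in polynomials that are normal ordered with respect to this field.

In Eq. (8), the matrix $g$ has relative fluctuations of order $d^{-1/2}$, and we expand $g^{-1}$ about the mean. There is a linear term $-(n/d)\nabla^2m_a$, which is the OJK shift of the diffusion constant. The cubic term is, to leading order,

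$$\Xi^{(3)}_a=-\frac{4t}{d\sigma^2}:\!\partial_\alpha m_b\,\partial_\beta m_b\,\partial_\alpha\partial_\beta m_a\!:\;. \tag{12}$$

Higher terms carry further factors $4t\,\nabla m_b\cdot\nabla m_c/(d\sigma^2)$. Every leg of these vertices is differentiated.

In Eq. (10), the contraction of the two gradients vanishes because $P_{ab}\hat m_b=0$. Also, $\vec m$ and $\nabla\vec m$ are independent at a given point. The vertices are therefore $:\!\nabla m_b\cdot\nabla m_c\!:$ multiplied by odd Hermite polynomials in $\vec m/\sigma$.

In both cases a nonlinear vertex has an odd number $p$ of incoming legs and the form

$$\frac d{4t}\,\sigma^{1-p}\times\Big(\text{polynomial in the variables }\frac{4t}{d}\,\mathbf k\cdot\mathbf k'\Big). \tag{13}$$

Here $\mathbf k$ and $\mathbf k'$ belong to different legs. The polynomial has coefficients of order one and no constant term. Terms containing the squared wavevector of a single leg carry an extra factor $1/d$.

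### B. Diagrams

Iterating Eq. (7) produces trees of response lines. A diagram for $S$ consists of two trees, each hanging from a root at time $t$, with their remaining legs paired by correlation lines.

A correlation line is called *crossing* if it joins the two trees. The number $N$ of crossing lines is odd. Diagrams with $N=1$ sum to $R^2=1$, and those with $N\ge3$ sum to $Z-1$.

Assign to a line between vertices $v$ and $w$ a length $\ell$. It equals $|t_v-t_w|$ for a response line and $t_v+t_w$ for a correlation line, so that every line has weight $e^{-k^2\ell}$. The wavenumber integrals are Gaussian and give a factor $U^{-d/2}$, where

$$U=\sum_{\text{spanning trees }T}\ \prod_{e\notin T}\ell_e$$

is the Kirchhoff polynomial of the diagram. The number of loops is $\sum_v(p_v-1)/2$, so the factors of $4\pi$ cancel against those in Eq. (13). The diagram equals

$$\int\prod_v\frac{dt_v}{t_v}\;\mathcal P\;\Phi^{d/2},\qquad\Phi=\frac1U\prod_v(2t_v)^{(p_v-1)/2}. \tag{14}$$

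The factor $\mathcal P$ is the Gaussian average of the vertex polynomials and grows at most as a power of $d$. The exponential dependence on $d$ is contained in $\Phi$.

We also need the divergences as $t_0\to0$. Suppose the times in a connected subdiagram are scaled by $b\to0$, and that $E$ lines attach it to later points. Counting its loops shows that $\Phi^{d/2}$ scales as $b^{(E-2)d/4}$. Only $E=2$ gives a logarithm, and there are two such cases.

- A correction to the response function has its logarithm cancelled by the condition $R=1$.
- A correction to the noise is itself a diagram for $Z-1$. Inserted in a line of another such diagram, it gives terms of order $\gamma^2$.

To first order in $\gamma$ we may therefore read off the exponent from

$$Z=\text{const}+\gamma\ln(t/t_0). \tag{15}$$

## V. A Bound on All Diagrams

We now show that, for every diagram and all values of the times,

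$$\Phi\le1\quad(N=1),\qquad\qquad\Phi\le\tfrac13\quad(N\ge3). \tag{16}$$

### A. Reduction of a diagram

Regard each line as a resistor of resistance $\ell$. We use two standard facts [16].

- Seen from any three nodes, a connected network is equivalent to a star with nonnegative arms.
- Adding lines between existing nodes multiplies $U$ by the determinant of the resistance matrix of the new loops.

Let $w$ be the earliest vertex and $s$ its time. In case of a tie, choose one with no incoming response line. All incoming legs of $w$ are then correlation lines. One of the following steps applies.

**(a)** If a line begins and ends at $w$, delete it. Both $U$ and the numerator of $\Phi$ lose a factor $2s$, so $\Phi$ is unchanged.

**(b)** If $p_w=1$, then $w$ joins a response line and a correlation line in series. Their total length is $(t_u-s)+(s+t_x)=t_u+t_x$, where $u$ and $x$ are the other ends. Replace them by one correlation line. Again $\Phi$ is unchanged.

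**(c)** Otherwise choose two correlation lines $wx$ and $wy$, and replace them by one correlation line $xy$. This lowers $p_w$ by two. If $N=1$, choose two lines that do not cross.

Step (c) is the splitting-off operation of graph theory [17]. To find its effect, delete the two chosen lines. The remaining network is connected, since each tree is intact and a crossing line remains. Let its polynomial be $U_0$, and let $\rho,\rho_x,\rho_y$ be the arms of its star for $w,x,y$. Put

$$A=t_x+\rho_x,\qquad B=t_y+\rho_y .$$

Because $w$ is the earliest vertex, $A\ge s$ and $B\ge s$. The polynomials before and after the step are

$$U=U_0\big[(s+A+\rho)(s+B+\rho)-\rho^2\big],\qquad U'=U_0\,(A+B).$$

The numerator of $\Phi$ loses a factor $2s$. Therefore

$$\frac{\Phi'}{\Phi}=\frac{U}{2sU'}=1+\frac{(A-s)(B-s)+\rho\,(2s+A+B)}{2s(A+B)}\;\ge\;1 . \tag{17}$$

Repeating these steps reduces any diagram to a single line between the roots, for which $\Phi=1$. This proves $\Phi\le1$.

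### B. The factor 1/3

The number $N$ changes only in step (c), when both chosen lines cross, and it then falls by two. When $N=3$ we include a noncrossing leg in the pair whenever $w$ has one. Thus $N$ falls from 3 to 1 only when $w$ has exactly three legs and they are all the crossing lines of the diagram. For $N\ge3$ this special step occurs exactly once.

Let the three lines end at $x_1,x_2,x_3$, and let $\rho_i$ be the arms of the corresponding star in the other tree, including its internal correlation lines. Put $A_i=t_{x_i}+\rho_i$, labelled so that $A_1$ is the largest. Split off the lines to $x_2$ and $x_3$.

The vertex $w$ is then attached to the other tree by the single line $wx_1$. In Eq. (17) we have $A=A_2$, $B=A_3$ and $\rho=s+A_1$. With $\bar A=(A+B)/2\le A_1$,

$$\frac{\Phi'}{\Phi}\ge1+\frac{(s+A_1)(s+\bar A)}{2s\bar A}\ge1+\frac{(s+\bar A)^2}{2s\bar A}\ge3 . \tag{18}$$

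This completes the proof of Eq. (16). It follows that no diagram contributes to $\lambda$ at any finite order in $1/d$.

### C. Configurations which reach the bound

Take $A\le B$ in Eq. (17). The excess of the ratio over 1 is at least $\rho/2s$, and at least $(A-s)^2/(4sA)$. Equality therefore requires $\rho=\rho_x=0$ and $t_x=s$. Approximate equality requires the same relations approximately, whatever the ratios of the other times.

Zero resistance between $w$ and $x$ means that they are joined by response lines of zero length. Once those lines are shrunk to a point, the line $wx$ is a closed loop. Similarly, equality in Eq. (18) requires $A_1=A_2=A_3=s$, so the three crossing lines end at one point, at time $s$.

Now run the reduction backward. With lines of zero length shrunk, a configuration with $\Phi=1/3$ is obtained as follows. Start with two points at a common time, joined by three crossing lines. Then repeatedly attach closed loops at points and insert new points in lines.

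In such a configuration the loop wavevectors are independent Gaussian variables. A loop attached at time $s$ has total length $2s$, so $\langle q^2\rangle=d/4s$. The crossing wavevectors have weight $\exp(-2s\sum_i k_i^2)$ with $\sum_i\mathbf k_i=0$, which gives

$$\langle k_i^2\rangle=\frac d{6s},\qquad\langle\mathbf k_i\cdot\mathbf k_j\rangle=-\kappa\,\frac d{4s}\quad(i\ne j),\qquad\kappa=\frac13 . \tag{19}$$

By Laplace's method, the integral (14) is dominated at large $d$ by the neighborhood of these configurations. All other regions are exponentially smaller.

## VI. The Large-d Limit

### A. Clusters

Consider a response line of zero length in one of these configurations, at time $s$. Take the set of vertices below it which lie at the same point. Let $j$ other lines leave this set, not counting loops with both ends in it. Then $j$ is odd. Let $\theta$ of these lines carry crossing wavevectors.

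Move the set earlier by a small time $\ell$. The response line, with wavevector $\mathbf K$, is lengthened by $\ell$, and each of the $j$ lines is shortened by $\ell$. The factors $\sigma^{1-p}$ also change, and their change cancels that of the internal loops. The logarithm of the weight changes by

$$-\ell\Big[(j-1)\frac d{4s}+\langle K^2\rangle-\sum_{i=1}^j\langle k_i^2\rangle\Big]=-\frac{\ell d}{4s}\,\big[\,j-1-\kappa\,\theta(\theta-1)\big]. \tag{20}$$

The last bracket vanishes if $j=1$ or $j=\theta=3$. In every other case it is at least $4/3$, and the length of the line is restricted to order $s/d$. We call a maximal set of vertices joined by these short lines, together with its loops, a *cluster*.

A dominant diagram thus has two four-point clusters joined by three crossing lines. Two-point clusters may be inserted in any line.

By Eq. (13) each vertex is at most of order $d/s$. A cluster with $M$ vertices has $M-1$ short time integrations, each of order $s/d$. The whole cluster is therefore at most of order $d/s$.

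The variables $4t\,\mathbf k\cdot\mathbf k'/d$ have fluctuations of order $d^{-1/2}$. The leading term of a cluster is obtained by replacing every scalar product by its mean. The corrections are of relative order $1/d$.

### B. Two-point clusters

A two-point cluster is integrated over a time range of order $s$. Any term of order $1/s$ could therefore change the amplitude in Eq. (3). We show by induction on the number of vertices that the counterterms remove all such terms.

Consider the earliest vertex of the cluster. A loop with both ends at this vertex is excluded by normal ordering, unless it carries a smaller two-point cluster. In that case it is suppressed by $1/d$, by the induction hypothesis. Otherwise the legs of the vertex carry independent wavevectors, whose scalar products have zero mean. The term of order $d/s$ therefore vanishes.

Next consider the dependence on the external wavevector $\mathbf k$, with $k^2s$ at most of order $d$. This wavevector follows a single path through the cluster, so it enters at most one incoming leg of each vertex. Relative to free propagation, it appears only in three ways:

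- in vertex factors $4s\,\mathbf k\cdot\mathbf q/d$, where $\mathbf q$ is a loop wavevector;
- in factors $e^{-2\ell\,\mathbf k\cdot\mathbf q}$ on the short lines;
- in the single-leg terms mentioned after Eq. (13), which already carry a factor $1/d$.

Each power of $\mathbf k\cdot\mathbf q$ in the first two cases costs $d^{-1/2}$. At relative order $1/d$ there are thus at most two powers of $\mathbf k$. By isotropy and scaling, the cluster equals

$$\frac{\alpha_0}{s}+\frac{\alpha_1}{d}\,k^2+O\Big(\frac1{sd}\Big),$$

where $\alpha_0$ and $\alpha_1$ are of order one.

The condition $R=1$ subtracts the value at $k=0$. A change of the time unit by a factor $1+O(1/d)$ subtracts the second term. What remains is of order $1/(sd)$ and vanishes as $k^2s\to0$. It changes any line by a relative amount $O(1/d)$, which completes the induction.

### C. Extraction of the index

To leading order we may now use free lines between the two four-point clusters. Each cluster is evaluated at the values (19), where it is symmetric in its three legs. By $O(n)$ symmetry, the sum of the four-point clusters acts on the zero mode as the vertex

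$$\Xi^{\rm eff}_a=-\frac d{4t}\,\frac{V_n}{\sigma^2}:\!\vec m^{\,2}m_a\!:\;, \tag{21}$$

with a constant $V_n$ to be determined.

Let $C(\mathbf x,t,t')$ be the zeroth-order correlation function. Contracting two vertices gives $2(n+2)C^3$, and

$$\frac{1}{\sigma^2(t)\,\sigma^2(t')}\int d^dx\;C^3=3^{-d/2}\left[\frac{4tt'}{(t+t')^2}\right]^{d/2}.$$

This three-line integral is the one which appears at second order in Refs. [3,4].

We integrate over both times, with $z=\ln(t/t')$, and use Eq. (15):

$$\gamma\simeq2(n+2)\left(\frac{dV_n}4\right)^2 3^{-d/2}\int_{-\infty}^\infty\frac{dz}{\cosh^d(z/2)} .$$

The integral tends to $\sqrt{8\pi/d}$. This gives Eq. (3), with

$$a_n=\frac{n+2}4\,V_n^2 . \tag{22}$$

## VII. The Four-Point Vertex

### A. Walls and vortices

For Eq. (8) every leg appears in a scalar product. The earliest vertex of a leading cluster can therefore have no leg that carries a loop wavevector. Its legs must be the three crossing lines. By Eq. (20) its outgoing line is then not short, and the cluster consists of this vertex alone.

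Each of the two scalar products in Eq. (12) gives a factor $\kappa d/4t$. Hence

$$V_1=V_2=\kappa^2=\tfrac19, \tag{23}$$

and Eq. (22) gives $a_1=1/108$ and $a_2=1/81$.

### B. Fixed-length model

The vertices of Eq. (10) have undifferentiated legs, and clusters of every size contribute. Their leading terms are the iteration of the equation of motion with scalar products replaced by their means. We sum them by making the same replacement in Eq. (9) and solving it.

Write the free field, divided by $\sigma$, as

$$\vec y=\vec y_0+\vec u_1+\vec u_2+\vec u_3 .$$

Here $\vec y_0$ is the Gaussian background that supplies the loops. The $\vec u_i$ are plane waves with the crossing wavevectors $\mathbf k_i$, and we keep only terms at most linear in each. All four fields obey $(\partial_t-\nabla^2)\vec z=(d/4t)\vec z$. In units of $d/4t$ the mean scalar products are

$$\nabla y_{0a}\cdot\nabla y_{0b}\to\delta_{ab},\qquad\nabla u_{ia}\cdot\nabla u_{jb}\to\kappa\,u_{ia}u_{jb},\qquad\nabla y_{0a}\cdot\nabla u_{ib}\to0 .$$

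On a function of the independent variables $(\vec y,\vec u_i)$, the chain rule then gives

$$\frac{4t}d(\partial_t-\nabla^2)\to\vec y\cdot\partial_y+\sum_i\vec u_i\cdot\partial_{u_i}-\partial_y^2-\kappa\sum_{i\ne j}u_{ia}u_{jb}\,(\partial_{y_a}+\partial_{u_{ia}})(\partial_{y_b}+\partial_{u_{jb}}). \tag{24}$$

Put $r=|\vec y|$, and let $P$ now project transverse to $\hat y$. We seek a solution

$$\vec\psi=\hat y+\sum_{i<j}\vec X_{ij}+\vec X_{123},$$

where each $\vec X$ is transverse and linear in the waves labelled by its subscripts. Terms quadratic in $\vec X$ would require four waves and do not occur.

The three waves also drive the zero mode of $\vec y$. By Eq. (21) the force, in units of $d/4t$, is

$$\vec h=-2V_n\big[(\vec u_1\cdot\vec u_2)\,\vec u_3+\text{cyclic}\big]. \tag{25}$$

It adds $P\vec h/r$ to the time derivative of $\hat y$.

Define

$$\mathcal L\vec X=P\,\partial_y^2\vec X+\frac{n-1}{r^2}\vec X-\vec y\cdot\partial_y\vec X,\qquad
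\vec W_{uv}=(\vec u\cdot\hat y)P\vec v+(\vec v\cdot\hat y)P\vec u ,$$

and abbreviate $\vec W_{u_iu_j}$ to $\vec W_{ij}$. Direct differentiation gives $P(\vec u\cdot\partial_y)(\vec v\cdot\partial_y)\hat y=-\vec W_{uv}/r^2$. The transverse part of Eq. (9) at second and third order in the waves is

$$(2-2\kappa-\mathcal L)\,\vec X_{12}=-\frac{2\kappa}{r^2}\,\vec W_{12}, \tag{26}$$

$$(3-6\kappa-\mathcal L)\,\vec X_{123}+\frac{P\vec h}r=4\kappa\sum_{\rm cyclic}P\,(\vec u_3\cdot\partial_y)\vec X_{12}. \tag{27}$$

From here on, $\langle\cdots\rangle$ denotes the average over $\vec y$ with weight proportional to $e^{-r^2/2}$. The operator $\mathcal L$ is symmetric for this weight.

**Second order.** The field $\vec W_{uv}$ is the gradient on the unit sphere of $(\vec u\cdot\hat y)(\vec v\cdot\hat y)$, whose nonconstant part is a spherical harmonic of degree two. It follows that $P\partial_y^2\vec W=-(n+3)\vec W/r^2$. Equation (26) is solved by $\vec X_{12}=-2\kappa f(r)\vec W_{12}$, where $f$ is the bounded solution of

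$$\Big(\frac43-\mathcal L_2\Big)f=\frac1{r^2},\qquad\mathcal L_2=\frac{d^2}{dr^2}+\Big(\frac{n-1}r-r\Big)\frac d{dr}-\frac4{r^2}. \tag{28}$$

**Third order.** For any constant vector $\vec e$, the translation mode $P\vec e/r$ is an eigenfunction of $\mathcal L$ with eigenvalue 1. Since $3-6\kappa=1$, Eq. (27) is resonant, and its solvability condition fixes $\vec h$.

At $r=0$ we allow the behavior $1/r$, which describes a displaced defect core. We exclude the second solution in this angular sector, $r^{3-n}$ (or $r^{-1}\ln r$ for $n=4$), which would describe a force applied to the core. No boundary term then arises. Using $\langle r^{-2}\rangle=1/(n-2)$, the condition is

$$\frac{n-1}{n(n-2)}\;\vec e\cdot\vec h=4\kappa\sum_{\rm cyclic}\Big\langle\frac{P\vec e}r\cdot(\vec u_3\cdot\partial_y)\vec X_{12}\Big\rangle . \tag{29}$$

Integration by parts turns each average on the right into

$$\Big\langle\Big[(\vec u_3\cdot\hat y)P\vec e+\frac{\vec W_{u_3e}}{r^2}\Big]\cdot\vec X_{12}\Big\rangle .$$

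The first term in the bracket equals $\vec W_{u_3e}/2$ plus an infinitesimal rotation. The rotation is divergence-free on the sphere, so it is orthogonal to the gradient $\vec W_{12}$.

Let $I=(\vec u_1\cdot\vec u_2)(\vec u_3\cdot\vec e)+\text{cyclic}$. The eigenvalue of the degree-two harmonics is $2n$, so the angular average is

$$\langle\vec W_{u_3e}\cdot\vec W_{12}\rangle=2n\Big[\frac I{n(n+2)}-\frac{(\vec u_1\cdot\vec u_2)(\vec u_3\cdot\vec e)}{n^2}\Big].$$

Its cyclic sum is $4(n-1)I/[n(n+2)]$. Since $\vec e\cdot\vec h=-2V_nI$, Eq. (29) becomes

$$V_n=\frac{16\kappa^2(n-2)}{n+2}\,\Big\langle\Big(\frac12+\frac1{r^2}\Big)f\Big\rangle .$$

Averaging Eq. (28) gives $\frac43\langle f\rangle+4\langle f/r^2\rangle=1/(n-2)$. Therefore

$$V_n=\frac{4\beta_n}{9(n+2)},\qquad\beta_n=1+\frac23(n-2)\langle f\rangle . \tag{30}$$

With Eq. (22), this is Eq. (4).

### C. Evaluation of $\beta_n$

The regular eigenfunctions of $-\mathcal L_2$ are

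$$\phi_j=(r^2/2)^{\mu/2}\,L_j^{(\mu+n/2-1)}(r^2/2),$$

where $L_j^{(\alpha)}$ is a Laguerre polynomial. Their eigenvalues are $\mu+2j$. The standard Laguerre integrals give

$$\langle\phi_j^2\rangle=\frac{\Gamma(\frac n2+\mu+j)}{j!\,\Gamma(\frac n2)},\qquad
\langle\phi_j\rangle=\frac{\Gamma(\frac{n+\mu}2)\,(\mu/2)_j}{j!\,\Gamma(\frac n2)} .$$

Thus $\langle\phi_j\rangle^2/\langle\phi_j^2\rangle$ is the coefficient $c_j$ of Eq. (5).

Averaging the eigenvalue equation gives $4\langle\phi_j/r^2\rangle=(\mu+2j)\langle\phi_j\rangle$. Expanding the solution of Eq. (28) in the $\phi_j$, we find

$$\langle f\rangle=\frac14\sum_jc_j\,\frac{\mu+2j}{\mu+2j+4/3},$$

which establishes Eq. (5).

Completeness gives $\sum_jc_j=1$ and $\sum_jc_j(\mu+2j)=4\langle r^{-2}\rangle=4/(n-2)$. The function $x/(x+4/3)$ is increasing and concave. Its value at $x=\mu$ gives the lower bound in Eq. (6), and Jensen's inequality gives the upper bound.

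### D. Two checks

**The limit $n\to2$.** Equation (6) gives $\beta_n\to1$, so Eq. (30) tends to $1/9$. This agrees with Eq. (23), which was obtained from a different equation of motion. The agreement is expected, because at $n=2$ the gradient energy is dominated by the vortices.

**The limit $n\to\infty$.** Here $\beta_n\to3/2$ and $V_n\simeq2/(3n)$. This can be derived independently in the framework of the $1/n$ expansion [5,6]. Normalize $\vec\psi^{\,2}=n$ and write

$$\partial_t\vec\psi=\nabla^2\vec\psi+\Big(\frac d{4t}+\chi\Big)\vec\psi .$$

The product of the zeroth-order response and correlation functions has Fourier transform $\exp[-k^2(t^2-t'^2)/2t]$. To leading order in $1/n$ the length constraint is

$$2\int^tdt'\;e^{-k^2(t^2-t'^2)/2t}\,\chi_k(t')=-\Big(\frac{\vec y^{\,2}}n-1\Big)_k(t).$$

The part of the source bilinear in $\vec u_1$ and $\vec u_2$ varies as $t^{d/2}e^{-(k_1^2+k_2^2)t}$. By Eq. (19), $k^2=k_1^2=k_2^2=d/6t$. The integral is then dominated by its upper limit, where the integrand grows at the rate

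$$k^2+\frac d{2t}-k_1^2-k_2^2=\frac d{3t}.$$

This part of $\chi$ is therefore $-(d/6t)\,\vec y^{\,2}/n$. Comparison with Eq. (21) gives $V_n=2/(3n)$, as required.

## VIII. Conclusions

The exponential approach of $\lambda$ to $d/2$, found at second order in II, holds at every order of perturbation theory. It requires neither a postulated longitudinal coupling nor a relation between exponents. The scaling function has corrections in powers of $1/d$ [9], but $\lambda$ changes only through the generation of noise at zero wavenumber. Every diagram for that process obeys the bound (16).

The leading correction is given by Eqs. (3)–(5) for every $n$. It is positive, so at large finite $d$ the exponent lies strictly above the lower bound $d/2$. Its amplitude exceeds that of II by factors of $16/9$ for $n=1$, $256/81$ for $n=2$, and $64/9$ for large $n$.

The result is asymptotic and is not meant as a numerical estimate in two or three dimensions. We have not treated the tail exponent $\nu$, and we make no claim about the relation $\nu=2\lambda-d$. A nonperturbative proof of Eq. (3) remains open.

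## References

1. A. J. Bray, Adv. Phys. **43**, 357 (1994).
2. T. Ohta, D. Jasnow and K. Kawasaki, Phys. Rev. Lett. **49**, 1223 (1982).
3. G. F. Mazenko, Phys. Rev. E **58**, 1543 (1998).
4. G. F. Mazenko, *Perturbation Expansion in Phase-Ordering Kinetics: II. N-vector Model*, cond-mat/9906414.
5. T. J. Newman and A. J. Bray, J. Phys. A **23**, 4491 (1990).
6. J. G. Kissner and A. J. Bray, J. Phys. A **26**, 1571 (1993).
7. F. Liu and G. F. Mazenko, Phys. Rev. B **46**, 5963 (1992).
8. A. J. Bray and K. Humayun, Phys. Rev. E **48**, R1609 (1993).
9. C. L. Emmott, *Perturbative Corrections to the Ohta-Jasnow-Kawasaki Theory of Phase-Ordering Dynamics*, cond-mat/9805122.
10. D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).
11. S. M. Allen and J. W. Cahn, Acta Metall. **27**, 1085 (1979).
12. F. Bethuel, G. Orlandi and D. Smets, Ann. Math. **163**, 37 (2006). For $n=2$ this limit is approached with logarithmic corrections, which we neglect.
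13. L. Ambrosio and H. M. Soner, J. Differential Geom. **43**, 693 (1996).
14. Y. Chen and M. Struwe, Math. Z. **201**, 83 (1989).
15. C. Yeung, M. Rao and R. C. Desai, Phys. Rev. E **53**, 3073 (1996).
16. B. Bollobás, *Modern Graph Theory* (Springer, New York, 1998).
17. L. Lovász, *Combinatorial Problems and Exercises* (North-Holland, Amsterdam, 1979).
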